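\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\forget}{\mathrm{forget}}
\newcommand{\Elim}{\mathrm{Elim}}
\newcommand{\btw}{\mathrm{btw}}
\newcommand{\Copy}{\mathrm{copy}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{Bilateral Treewidth for QBF Revisited:\\ Branch, Eliminate, and Merge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small treewidth does not make quantified Boolean formulas (QBFs) easy to
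evaluate, and so several width measures have been designed that also look at
the prefix. Ganian and Gr\"undel unified these measures through bilateral
treewidth. Their main theorem states that a QBF can be evaluated in
fixed-parameter time, given a dependency poset and a trunk-aligned tree
decomposition. We give a short proof that removes one variable at a time and
merges equal formulas. It lowers the dependence on the width from triple- to
double-exponential. Our proof requires the poset to remain a dependency poset
while the formula is simplified. The original proof uses this property
tacitly, and we verify it for the trivial, tree and standard dependency
schemes. Some restriction is unavoidable: we show that the theorem, as stated
for all dependency posets, implies $\mathsf{P}=\PSPACE$.
\end{abstract}

\section{Introduction}

Deciding whether a \emph{quantified Boolean formula} (QBF) is true is the
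standard $\PSPACE$-complete problem. Unlike propositional satisfiability, it
stays hard when the primal graph has constant pathwidth~\cite{AO14}. A useful
width measure must therefore relate the decomposition to the order of the
quantifiers. The part of this order that has to be respected is recorded in a
\emph{dependency poset}, usually computed by a \emph{dependency
scheme}~\cite{SS09,SS16a}.

Earlier measures work from one of the two ends of the prefix. \emph{Respectful
treewidth}~\cite{CD05,AO14} and \emph{dependency treewidth}~\cite{EGO18} allow
the innermost variables to be eliminated by resolution and universal
reduction. \emph{Prefix pathwidth}~\cite{EGO20} allows one to enumerate
strategies for the outermost variables.

Ganian and Gr\"undel~\cite{GG26} combined the two approaches in
\emph{bilateral treewidth}. Their main theorem states that, given a QBF $\Phi$,
a dependency poset $\D$ and a trunk-aligned tree decomposition $\T$ of minimum
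width $k$, one can evaluate $\Phi$ in time $f(k)\cdot|\Phi|\cdot|\T|$. The
algorithm maintains sets of sets of formulas and extends them by tuples of
partial strategies. Its analysis traces the derivation history of individual
clauses and yields a triple-exponential $f$. We know of no other proof.

\runin{Our Contributions.}
We give a simpler algorithm and analysis. Each step either branches on one
variable or eliminates one variable, and equal formulas are merged. Only
$2^{2^{O(k)}}$ formulas occur after each step, so a backward pass evaluates all
of them. No strategies, sets of sets or clause histories are needed.

We do not obtain the theorem for all dependency posets, because in that
generality it is false unless $\mathsf{P}=\PSPACE$. The argument
in~\cite{GG26} applies lemmas about dependency posets to intermediate formulas,
for which $\D$ need not be a dependency poset any longer. As a result, the
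algorithm given there errs on a formula with four variables
(Example~\ref{ex:four}). We call a poset \emph{stable} if it does survive
simplification, and prove the following.
\begin{description}
\item[(a)] The theorem holds for all stable posets, with $f(k)=2^{2^{O(k)}}$
(Theorem~\ref{thm:main}).
\item[(b)] The same algorithm works for all dependency posets if one condition
on the decomposition is strengthened (Corollary~\ref{cor:all}).
\item[(c)] With neither change, the problem is $\PSPACE$-hard at constant width
(Theorem~\ref{thm:hard}).
\end{description}
This settles the theorem for each of the five schemes named in~\cite{GG26}; see
Table~\ref{tab:schemes}. The proofs of (a) and (b) occupy
Sections~\ref{sec:rules} and~\ref{sec:solve} and use no result
of~\cite{GG26}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Dependency scheme & Complexity, given the decomposition & Reference\\
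\hline
trivial, tree, standard & time $2^{2^{O(k)}}\cdot|\Phi|\cdot|\T|$ &
Lemma~\ref{lem:std}, Theorem~\ref{thm:main}\\
(reflexive) resolution-path & $\PSPACE$-hard for constant $k$ &
Theorem~\ref{thm:hard}\\
\hline
\end{tabular}
\caption{QBF evaluation parameterized by the bilateral treewidth $k$.}
\label{tab:schemes}
\end{table}

Several ingredients come from earlier work. The choice of when to branch and
when to eliminate essentially follows~\cite{GG26}, and elimination is the
Davis--Putnam step~\cite{DP60} as used in~\cite{EGO18}. Describing a formula by
an assignment and a set of clauses on one bag follows~\cite{EGO20,GG26}.
Merging equal formulas is known as formula caching~\cite{BDP03}, and our
backward pass is the usual evaluation of a decision diagram whose variable
order agrees with the prefix~\cite{CLLM05}; see also~\cite{CM19}. The sets
$K_u$ in Lemma~\ref{lem:std} go back to~\cite{B04,SS09}.

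\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$.

\runin{Quantified Boolean Formulas.}
A QBF $\Phi=\Q.\phi$ has a \emph{prefix} $\Q$, which lists the variables from
left to right with their quantifiers, and a \emph{matrix} $\phi$, which is a
set of clauses. Tautological clauses are always discarded. A \emph{block} is a
maximal run of variables with the same quantifier, and $\Q\setminus v$ is the
prefix with $v$ deleted. The \emph{primal graph} joins two variables if they
share a clause. For a sequence $R$ of quantified variables and formulas $A,B$,
\begin{equation}\label{eq:split}
R.(A\wedge B)\equiv(R.A)\wedge(R.B)
\quad\text{if no existential variable of $R$ occurs in both $A$ and $B$.}
\end{equation}
Indeed, $\forall y$ distributes over a conjunction, and so does $\exists y$
when one conjunct does not mention $y$.

\runin{Dependency Posets.}
Let $\D$ be a partial order $\preceq$ on the variables of $\Phi$. If $u\prec v$
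(that is, $u\preceq v$ and $u\neq v$), then $v$ is a \emph{successor} of $u$
and $u$ is a \emph{predecessor} of $v$. We call $\D$ a \emph{dependency poset}
of $\Phi$ if the order of $\Q$ is a linear extension of $\D$, and reordering
$\Q$ according to any linear extension of $\D$ preserves the truth value of
$\Phi$.

The \emph{standard relation}~\cite{SS09} consists of the pairs $(a,b)$ such
that $a$ is left of $b$, their quantifiers differ, and the primal graph has an
$a$--$b$ path whose inner vertices are existential and right of $a$. The
standard poset is its reflexive and transitive closure. The trivial poset,
which orders all variables of different blocks as in $\Q$, contains the
standard relation. So does the poset of the tree scheme~\cite{L12}.

\runin{Trunk-Aligned Tree Decompositions.}
A tree decomposition $\T$ of $\Phi$ is a rooted tree with a \emph{bag}
$\chi(t)$ of variables at each node $t$. The variables of each clause lie in a
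common bag, and the nodes whose bags contain a given variable $v$ form a
nonempty subtree, whose top node is $\forget(v)$. The \emph{width} is the
largest bag size minus one. As in~\cite{GG26}, decompositions are \emph{nice}:
the root and the leaves have empty bags, and every inner node introduces one
variable, forgets one variable, or joins two children with the same bag. Let
$\T_{\le t}$ be the union of the bags at or below $t$.

The decomposition comes with a leaf-to-root path, its \emph{trunk}. It is
\emph{trunk-aligned}~\cite{GG26} with respect to $\D$ if every variable $u$
satisfies at least one of the following:
\begin{description}
\item[(P1)] no successor of $u$ lies in $\chi(\forget(u))$;
\item[(P2)] $\forget(u)$ is on the trunk and all predecessors of $u$ lie in
$\T_{\le\forget(u)}$.
\end{description}
The \emph{bilateral treewidth} $\btw(\Phi,\D)$ is the least width of such a
decomposition.

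In~\cite{GG26}, (P1) is written with the reflexive order. Taken literally, it
then holds for no variable, and the applications in that paper show that the
strict order is meant. Corollary~\ref{cor:all} proves the theorem for all
dependency posets under the literal reading.

\section{Derivation Rules: Branching and Elimination}\label{sec:rules}

In this section we define two moves, each of which removes one variable, and
identify posets under which they can be iterated.

\subsection{Removing One Variable}

For an existential variable $v$, let $\Elim(\phi,v)$ arise from $\phi$ by
replacing the clauses that mention $v$ with their non-tautological resolvents
on $v$. For a universal variable $v$, let it arise by deleting $v$ and
$\overline v$ from all clauses. Writing $Q_v$ for the quantifier of $v$, we have
\begin{equation}\label{eq:elim}
\Elim(\phi,v)\equiv Q_v v.\,\phi .
\end{equation}
For existential $v$, both values of $v$ fail exactly if a clause without $v$ is
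false or the two parts of some resolvent are false. For universal $v$, a
non-tautological clause holds for both values of $v$ exactly if it holds
without its $v$-literal.

The two \emph{moves} on $\Q.\phi$ are as follows.
\begin{description}
\item[Branching on $v$] is legal if $v$ has no predecessor. It produces the two
QBFs $(\Q\setminus v).\phi|_{v=0}$ and $(\Q\setminus v).\phi|_{v=1}$.
\item[Eliminating $v$] is legal if $v$ shares no clause with a successor of
$v$. It produces the QBF $(\Q\setminus v).\Elim(\phi,v)$.
\end{description}
After a move, $\D$ is restricted to the remaining variables.

\begin{definition}
A poset $\D$ is \emph{stable} for $\Phi$ if it restricts to a dependency poset
of every QBF obtained from $\Phi$ by zero or more legal moves.
\end{definition}

\begin{lemma}\label{lem:moves}
Let $\D$ be stable for $\Phi$. A legal elimination preserves the truth value of
$\Phi$. For a legal branching on $v$, the truth value of $\Phi$ is the
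disjunction of the values of the two results if $v$ is existential, and their
conjunction if $v$ is universal.
\end{lemma}

\begin{proof}
For branching, moving $v$ to the front of $\Q$ gives a linear extension of
$\D$, and the claim is the meaning of the first quantifier.

For elimination, let $R$ list the successors of $v$ and let $P$ list the other
variables except $v$, both in prefix order. Then $P,v,R$ is a linear extension
of $\D$. Let $A$ consist of the clauses that mention $v$, and let
$B=\phi\setminus A$. No variable of $R$ occurs in $A$, so~\eqref{eq:split}
and~\eqref{eq:elim} give
\[
Q_v v\,R.(A\wedge B)\;\equiv\;\Elim(A,v)\wedge R.B\;\equiv\;R.\Elim(\phi,v).
\]
Thus $\Phi$ has the same value as $P\,R.\Elim(\phi,v)$. By stability, the
linear extension $P,R$ may be reordered to $\Q\setminus v$.
\end{proof}

\subsection{Stability of the Trivial, Tree and Standard Posets}

\begin{lemma}\label{lem:std}
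If $\D$ contains the standard relation of $\Phi$ and the prefix order extends
$\D$, then $\D$ is stable for $\Phi$.
\end{lemma}

\begin{proof}
We use the following invariant.
\begin{description}
\item[(K)] Every universal variable $u$ has a set $K_u$ of existential
successors such that, if a clause mentions a variable of $K_u\cup\{u\}$, then
each of its existential variables is in $K_u$ or is a predecessor of $u$.
\end{description}

\emph{(K) holds initially.} Let $K_u$ be the set of all $e$ for which $(u,e)$
is in the standard relation. An existential variable $e$ in such a clause is
joined to $u$ by a path whose inner vertices are existential and right of $u$.
If $e$ is right of $u$, then $e\in K_u$. Otherwise $(e,u)$ is in the standard
relation, so $e\prec u$.

\emph{A legal move on $v$ preserves (K),} with the sets $K_u\setminus\{v\}$.
Only resolvents need checking, since all other changes delete clauses or
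literals. Suppose that a resolvent on $v$ mentions some $a\in K_u\cup\{u\}$.
One of its parent clauses mentions $a$ and $v$, so $v\in K_u$ or $v\prec u$.
The latter gives $v\prec u\preceq a$, which makes the move illegal. Hence
$v\in K_u$, and (K) applies to both parents and thus to the resolvent.

\emph{(K) makes $\D$ a dependency poset.} Any two linear extensions are
connected by swaps of adjacent incomparable variables, and swapping equal
quantifiers is harmless. So let a universal $u$ and an existential $x$ be
incomparable and adjacent in a linear extension, and let $R$ be the part after
them. Let $A$ consist of the clauses that mention a variable of $K_u\cup\{u\}$,
and let $B$ be the rest of the matrix. Then $u$ does not occur in $B$, and by
(K), $x$ does not occur in $A$. An existential variable of $R$ that occurs in
$A$ is not a predecessor of $u$, so it lies in $K_u$ and does not occur in $B$.
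By~\eqref{eq:split}, both $\forall u\,\exists x\,R.(A\wedge B)$ and
$\exists x\,\forall u\,R.(A\wedge B)$ are equivalent to
$(\forall u\,R.A)\wedge(\exists x\,R.B)$.
\end{proof}

\section{Solving QBF Along the Trunk}\label{sec:solve}

We now prove the main result. The given decomposition need not have minimum
width.

\begin{theorem}\label{thm:main}
There is an algorithm that takes
\begin{enumerate}
\item a QBF $\Phi$,
\item a dependency poset $\D$ that is stable for $\Phi$, and
\item a tree decomposition $\T$ of width $k$ that is trunk-aligned with respect
to $\D$,
\end{enumerate}
and determines the truth value of $\Phi$ in time
$2^{2^{O(k)}}\cdot|\Phi|\cdot|\T|$.
\end{theorem}

We fix one sequence of moves, show that each move is legal and acts inside a
bag (Lemma~\ref{lem:local}), and deduce that few different matrices arise
(Lemma~\ref{lem:few}). Neither lemma uses stability.

List the variables as $v_1,\dots,v_n$, where those with $\forget(v)$ off the
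trunk come first, and $v$ comes before $w$ whenever $\forget(v)$ is strictly
below $\forget(w)$. This is possible because the ancestors of a trunk node are
on the trunk. Put $t_i=\forget(v_i)$. For $i=1,\dots,n$, \emph{round $i$} makes
the following moves.
\begin{description}
\item[(R1)] If $v_i$ satisfies (P2), branch on the remaining variables
$w\preceq v_i$, one at a time and in prefix order.
\item[(R2)] Otherwise $v_i$ satisfies (P1). Eliminate $v_i$ if it still remains.
\end{description}
This gives $n$ moves in total, and they are the same in all branches. After
round $i$, the variable $v_i$ is gone. So no variable $w$ that remains during
round $i$ has $\forget(w)$ strictly below $t_i$. Since the bags containing $w$
are connected, we obtain:
\begin{equation}\label{eq:bag}
\text{during round $i$, every remaining variable of $\T_{\le t_i}$ lies in
$\chi(t_i)$.}
\end{equation}

\begin{lemma}\label{lem:local}
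All moves are legal, and every clause that arises has its variables in a common
bag. In round $i$, a branching assigns a variable of $\chi(t_i)$, and an
elimination deletes and creates only clauses over $\chi(t_i)$.
\end{lemma}

\begin{proof}
We use induction on the number of moves; the clauses of $\Phi$ lie in bags. In
(R1), the branching variable has no remaining predecessor because we proceed in
prefix order. It lies in $\T_{\le t_i}$ by (P2), and hence in $\chi(t_i)$
by~\eqref{eq:bag}. Branching only deletes clauses and literals.

In (R2), a clause that mentions $v_i$ lies in a bag containing $v_i$, and this
bag is at or below $t_i$. By~\eqref{eq:bag}, the clause is over $\chi(t_i)$. So
the move is legal by (P1), and the new clauses are over $\chi(t_i)$ as well.
\end{proof}

\begin{lemma}\label{lem:few}
After each move, the branches contain at most $N=2^{k+1}\cdot2^{3^{k+1}}$
different matrices.
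\end{lemma}

\begin{proof}
There is no branching in the rounds with $t_i$ off the trunk. These rounds come
first and end with a single matrix $\phi^*$.

Consider a later move, made in round $i$, and a matrix $\psi$ that it produces.
Let $\alpha$ be the assignment chosen by the branchings that lead to $\psi$.
Call a clause \emph{far} if it has a variable outside $\T_{\le t_i}$. All moves
since $\phi^*$ were made at trunk nodes at or below $t_i$. By
Lemma~\ref{lem:local}, they assigned only variables of $\T_{\le t_i}$, and no
elimination deleted or created a far clause. Hence the far clauses of $\psi$
are obtained by applying $\alpha$ to the far clauses of $\phi^*$.

A far clause of $\phi^*$ lies in a bag outside the subtree of $t_i$, so it
meets $\T_{\le t_i}$ only in $\chi(t_i)$. The far clauses of $\psi$ are
therefore determined by the values of $\alpha$ on $\chi(t_i)$, for which there
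are at most $2^{k+1}$ choices. By~\eqref{eq:bag}, the other clauses of $\psi$
form a subset of the at most $3^{k+1}$ clauses over $\chi(t_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We build a graph with layers $0,\dots,n$. Layer $0$ holds the matrix of $\Phi$.
To obtain layer $j$, apply the $j$-th move to each matrix of layer $j-1$, link
that matrix to its one or two results, and merge equal results. All matrices of
a layer share one prefix. Those of layer $n$ have no variables, so they are
true if empty and false otherwise. Now pass backwards through the layers,
giving each matrix the value of its only result, or the disjunction or
conjunction of the values of its two results. By Lemmas~\ref{lem:moves}
and~\ref{lem:local}, layer $0$ receives the truth value of $\Phi$.

For the running time, note that $n\le|\Phi|$ and $n\le|\T|$. Testing (P2) for
all variables and listing the moves takes time $O((k+1)\,n\,|\T|)$. By
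Lemma~\ref{lem:local}, each matrix has at most $3^{k+1}|\T|$ clauses, each with
at most $k+1$ literals. If we keep the clauses radix-sorted, then applying a
move or comparing two matrices takes time $2^{O(k)}|\T|$. By
Lemma~\ref{lem:few}, each of the $n$ new layers needs $O(N^2)$ such operations.
\end{proof}

Instead of restricting the poset, one can strengthen (P1) as follows.
\begin{description}
\item[(P1$^*$)] For every successor $v$ of $u$, the node $\forget(v)$ is
strictly below $\forget(u)$.
\end{description}

\begin{corollary}\label{cor:all}
If every variable satisfies (P1$^*$) or (P2), then Theorem~\ref{thm:main} holds
for every dependency poset, stable or not.
\end{corollary}

\begin{proof}
Since (P1$^*$) implies (P1), we can run the same algorithm. Let $L$ list the
branching variables in the order of their moves, followed by the eliminated
variables in the reverse order of their moves. Each branching removes the first
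remaining variable of $L$, and each elimination removes the last one.
By~\eqref{eq:elim}, the algorithm thus evaluates $\Phi$ with its prefix
reordered according to $L$. A branching variable has no remaining predecessor,
and by (P1$^*$), an eliminated variable has no remaining successor. Hence $L$
is a linear extension of $\D$.
\end{proof}

In particular, this covers the prefix path decompositions of~\cite{EGO20}, in
which every variable satisfies (P2).

\section{Hardness for Unrestricted Dependency Posets}\label{sec:hard}

It remains to show that the stability assumption cannot simply be dropped. Our
gadget is
\[
\Copy(x,p,q,z)=(x\vee\overline p)\wedge(p\vee\overline z)\wedge
(\overline x\vee\overline q)\wedge(q\vee z),
\]
which holds exactly if $x=p=z$ and $q=\overline z$.

\begin{example}\label{ex:four}
Let $\Phi=\exists x\,\exists p\,\exists q\,\forall z.\,\Copy(x,p,q,z)$, and let
$x\prec z$ be the only strict relation of $\D$. The formula is false in every
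order that has $x$ before $z$, so $\D$ is a dependency poset. Take the path
decomposition with maximal bags $\{x,p,q\}$ and $\{p,q,z\}$ that forgets
$x,p,q,z$ in this order. Every variable satisfies (P1), so the algorithm
of~\cite{GG26} resolves on $x$, $p$ and $q$. The successive resolvents are
$\overline p\vee\overline q$, then $\overline q\vee\overline z$, and then a
tautology. The matrix becomes empty and the algorithm answers ``true''.

The poset is not stable. Once $x$ is eliminated, $\D$ has no strict relation
left, yet the formula is false with $z$ last and true with $z$ first.
\end{example}

We now rule out other algorithms too, even for the resolution-path scheme
$\D_{\mathrm{res}}$ and its reflexive variant $\D_{\mathrm{rrs}}$. Both yield
dependency posets in polynomial time~\cite{SS16a,SS16b}. In either scheme, a
dependency $(a,b)$ requires resolution paths from both literals of $a$ to
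literals of $b$, through variables right of $a$. We need only the following
consequence.
\begin{description}
\item[(RP)] If $(a,b)$ is a dependency, then $b$ is in a later block than $a$,
and each of the two literals of $a$ shares a clause with a variable right
of~$a$.
\end{description}

\begin{theorem}\label{thm:hard}
There is a constant $c$ for which the following problem is $\PSPACE$-hard:
given a QBF $\Phi$, a dependency poset $\D$ of $\Phi$, and a trunk-aligned tree
decomposition of width $\btw(\Phi,\D)=c$, decide whether $\Phi$ is true. The
same holds if $\D$ must be the poset generated by $\D_{\mathrm{res}}$, or the
one generated by $\D_{\mathrm{rrs}}$.
\end{theorem}

\begin{proof}
Atserias and Oliva~\cite{AO14} proved that, for some constant $w$, evaluating
QBFs whose primal graph has pathwidth at most $w$ is $\PSPACE$-complete. Let
$\Psi$ be such a QBF. After adding unused variables, we may assume that
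\[
\Psi=\forall z_1\exists z_2\cdots\forall z_{2n-1}\exists z_{2n}.\,\psi .
\]
Compute a path decomposition $P_1,\dots,P_d$ of width at most $w$ in polynomial
time~\cite{BK96}. By repeating bags, we can assign each $z_{2i-1}$ to its own
bag containing it. Let $\zeta_h$ be the variable assigned to $P_h$, or $0$ if
there is none.

The idea is to make every $z_j$ an innermost existential copy of a variable
$x_j$ that is chosen at the proper time. New universal variables $y_i$ dictate
the values of the $x_{2i-1}$, and a single checksum modulo $3$ forces the
existential player to obey.

\runin{The Formula.}
A \emph{counter} is a pair of Boolean variables encoding a residue modulo $3$.
We use counters $s_1,\dots,s_n$ and $r_1,\dots,r_d$, where $r_d$ and $s_n$ are
the same counter, and constants $s_0=r_0=0$. The matrix of $\Phi$ consists of
\begin{itemize}
\item $\psi$, and $\Copy(x_j,p_j,q_j,z_j)$ for $j\in[2n]$;
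\item the equations $s_i\equiv s_{i-1}+y_i$ for $i\in[n]$ and
$r_h\equiv r_{h-1}+\zeta_h$ for $h\in[d]$, modulo $3$, each written as a CNF
over its at most five variables;
\item one clause containing $w+5$ fresh \emph{padding} variables, all positive.
\end{itemize}
The prefix is $\forall y_1\exists E_1\cdots\forall y_n\exists E_n$. The block
$E_i$ lists $s_i$ and then $x_j,p_j,q_j$ for $j=2i-1,2i$. The last block $E_n$
continues with all $z_j$, the counters $r_1,\dots,r_{d-1}$ and the padding
variables. Put $a\prec b$ if $a$ is in an earlier block than $b$ and $a$ is not
one of the $p_j,q_j$. This defines a poset $\D$ that is extended by the prefix
order.

\runin{Every Linear Extension Has the Value of $\Psi$.}
It suffices to give a winning strategy, for the player who wins $\Psi$, in
which each variable is chosen as a function of its predecessors. Such a
strategy can be played in every linear extension.

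Suppose that $\Psi$ is true. Let $z_1,\dots,z_{2n}$ be the play in which a
winning existential strategy answers the universal moves $y_1,\dots,y_n$. Set
$x_j=p_j=z_j$ and $q_j=\overline{z_j}$, give the counters their partial sums,
and set the padding variables to $1$. This satisfies the matrix, and each
variable of $E_i$ is a function of its predecessors $y_1,\dots,y_i$.

Suppose that $\Psi$ is false, and fix a winning universal strategy $\sigma$ for
it. Define $\delta_i\in\{0,1,2\}$ by
\[
\delta_i=\Bigl(\,\sum_{\ell=1}^{i}(y_\ell-x_{2\ell-1})\Bigr)\bmod 3 .
\]
If $\delta_{i-1}=0$, let $y_i$ be the value that $\sigma$ gives to $z_{2i-1}$
after the moves $x_1,\dots,x_{2i-2}$. Otherwise let $y_i=2-\delta_{i-1}$, which
makes $\delta_i=2-x_{2i-1}\neq0$. In both cases $y_i$ is a function of its
predecessors. Assume that some resulting play satisfies the matrix. Then
$z_j=x_j$ for all $j$, and $r_d=s_n$ gives $\delta_n=0$. A nonzero $\delta_i$
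stays nonzero, so all $\delta_i$ are $0$ and $x_{2i-1}=y_i$ for all $i$. Thus
$z_1,\dots,z_{2n}$ is a play that follows $\sigma$, and it falsifies $\psi$, a
contradiction.

Hence $\D$ is a dependency poset, and $\Phi$ is true exactly if $\Psi$ is.

\runin{The Decomposition.}
Form a path whose bags, from bottom to top, are $P_h\cup r_{h-1}\cup r_h$ for
$h=1,\dots,d$, followed by $s_i\cup\{y_i\}\cup s_{i-1}$ for $i=n,\dots,1$. For
each $j$, attach $\{p_j,q_j,z_j\}$ as a child of a bag containing $z_j$, and
give it the child $\{x_j,p_j,q_j\}$. Attach the bag of padding variables
anywhere as a leaf. This decomposition has width $c=w+4$, which is optimal
because the padding variables form a clique. Make it nice in the usual way,
forgetting before introducing along each edge and forgetting $s_i$ before
$y_i$. Then $\chi(\forget(v))$ is a subset of the topmost original bag that
contains $v$.

Every variable satisfies (P1), so any trunk will do. The variables $p_j,q_j$
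and those of $E_n$ have no successors. The bag of $x_j$ lies within one block.
The bag $s_i\cup\{y_i\}\cup s_{i-1}$ contains no successor of a variable of
$s_i$, and the only successors of $y_i$ in it are the variables of $s_i$, which
are forgotten first.

\runin{Resolution-Path Posets.}
Each of the literals $\overline{p_j}$ and $\overline{q_j}$ shares a clause only
with the variable $x_j$, which is to its left. By (RP), no dependency of
$\D_{\mathrm{res}}$ or $\D_{\mathrm{rrs}}$ starts at $p_j$ or $q_j$, and so the
posets of both schemes are contained in $\D$. Passing to a smaller poset
preserves (P1), so the same decomposition works for them.
\end{proof}

An algorithm with running time $f(\btw(\Phi,\D))\cdot|\Phi|\cdot|\T|$ for all
dependency posets would solve this problem in polynomial time. It would
therefore imply $\mathsf{P}=\PSPACE$.

\section{Concluding Remarks}

Bilateral treewidth supports fixed-parameter evaluation for the trivial, tree
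and standard schemes, and branching, elimination and merging suffice to show
it. For the resolution-path schemes, (P1) is too permissive, and (P1$^*$) is
one way to repair it.

Ganian and Gr\"undel~\cite{GG26} asked whether their running time can be
improved or is tight under the Exponential Time Hypothesis (ETH).
Theorem~\ref{thm:main} saves one exponential, and a reduction in the style of
Lampis and Mitsou~\cite{LM17} shows that the other two are needed. Take a 3-CNF
over $X$ with clauses $C_1,\dots,C_m$, repeating a clause so that
$m=2^k=O(|X|^3)$. Let a set $Y$ of $k$ variables encode an index in $[m]$, so
that $Y\ne j$ is a clause. The 3-CNF is unsatisfiable exactly if
\[
\forall X\,\exists Y.\ \bigwedge_{j\in[m]}\ \bigwedge_{\ell\in C_j}
\bigl((Y\neq j)\vee\overline\ell\,\bigr)
\]
is true. The bags $Y\cup\{x\}$ for $x\in X$ yield a path decomposition of width
$k$ in which every variable satisfies (P2) for the trivial poset. A running
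time of $2^{2^{o(k)}}$ times a polynomial would thus solve 3-SAT in time
$2^{o(|X|)}$, contradicting the ETH.

We do not claim that stability is necessary for tractability. It would be
interesting to know whether the triangle and quadrangle
schemes~\cite{SS09,VG11}, which lie between the standard and the
resolution-path scheme, admit fixed-parameter evaluation under the original
definition.

\end{document}
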